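\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\setlist{leftmargin=*,itemsep=0.25em,topsep=0.4em}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{maintheorem}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\F}{\mathbb F}
\newcommand{\GG}{\mathcal G}
\newcommand{\OO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fit}{Fit}

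\title{Deciding Finiteness of Birational Groups and of\\ Equivalence Relations in Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an algorithm which, given a variety over $\Qbar$ of any dimension and
finitely many birational self-maps of it, decides whether they generate a
finite group. When the group is infinite, the algorithm returns a certificate
based on a congruence at one point over a finite field. In particular,
finiteness of the group of a lattice walk and global periodicity of a rational
recurrence are decidable in every dimension.

We then ask whether subfields of finite index in a function field intersect in
a subfield of finite index, that is, whether a system of correspondences
generates a generically finite equivalence relation. In arbitrary
transcendence degree, we decide this for any number of Galois extensions, for
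two extensions of degree at most three, and for a class of pairs which includes
those with symmetric or alternating monodromy of degree at least six. For
unrestricted input we give a correct procedure and prove that it halts outside
one explicitly described case. We do not know whether that case occurs.
\end{abstract}

\tableofcontents

\section{Introduction}

Whether finitely many matrices over a number field generate a finite group can
be decided, even efficiently \cite{BBR}. Our first subject is the non-linear
version of this question.

\begin{problem}\label{problemgroups}
Given an irreducible variety $X$ over $\Qbar$ and birational maps
$g_1,\ldots,g_r:X\dashrightarrow X$, decide whether they generate a finite
group.
\end{problem}

Equality of birational maps is decidable (see \cite{Cornulier}), so a finite
group is recognised by listing its elements. The difficulty is to recognise an
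infinite one. For regular automorphisms one can use the $p$-adic method of
Bass and Lubotzky \cite{BL}. This relies on an action on the finite set of
points modulo $p$, and birational maps do not define such an action. Cantat
and Xie \cite{CX} extended the method to birational actions of groups
satisfying a form of Kazhdan's property.

By work of Prokhorov--Shramov \cite{PS} and Birkar \cite{Birkar}, the finite
groups of birational self-maps of a fixed variety over a fixed number field
have bounded order. For each such variety and field there is therefore an
algorithm containing this bound as a constant. The bound comes from the
boundedness of Fano varieties, and those proofs do not compute it. Our first
main theorem gives one explicit algorithm for all inputs.

\begin{maintheorem}\label{theoremA}
There is an algorithm which solves Problem~\ref{problemgroups}. The variety,
its dimension and the field of definition are all part of the input.
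\end{maintheorem}

One source of the problem is the enumeration of lattice walks. Let
$\chi\in\Qbar[x_1^{\pm1},\ldots,x_n^{\pm1}]$, and suppose that for every $i$
one has $\chi=A_ix_i^{-1}+B_i+C_ix_i$, where $A_i,B_i,C_i$ are independent of
$x_i$ and $A_iC_i\neq0$. The \emph{group of the walk} with step polynomial
$\chi$ is generated by the $n$ involutions $x_i\mapsto A_i/(C_ix_i)$.
Bousquet-M\'elou and Mishna \cite{BMM} proved such groups infinite by means of
valuations, or of eigenvalues at a complex fixed point; see \cite{BBKM} for
dimension three. These tests are sufficient conditions, with no general
guarantee of success.

\begin{corollary}\label{walks}
The following questions are decidable, uniformly in $n$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Is the group of the walk with a given step polynomial $\chi$ finite?
\item Given $R\in\Qbar(x_1,\ldots,x_n)$, is the recurrence
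$x_{m+n}=R(x_m,\ldots,x_{m+n-1})$ globally periodic, that is, periodic for
indeterminate initial values?
\end{enumerate}
\end{corollary}

We next replace birational maps by correspondences.

\begin{problem}\label{problemfields}
Given a finitely generated extension $K/\Qbar$ and intermediate fields
$K_1,\ldots,K_r$ of finite index in $K$, decide whether
$L:=K_1\cap\cdots\cap K_r$ has finite index in $K$. If it does, compute $L$.
\end{problem}

Geometrically, one asks whether the fibres of generically finite maps
$X\dashrightarrow X_i$ generate a generically finite equivalence relation.
This condition governs the existence of quotients \cite{Kollar}. For $r=2$ it
says that the correspondence has a \emph{core} \cite{Krishnamoorthy}.
Intersections of subfields of a rational function field can be computed when
one of them is relatively algebraically closed \cite{OPPS}, a hypothesis which
excludes proper subfields of finite index. The analogous question for plane
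foliations, Poincar\'e's problem, was recently solved by Huang, Liu and Zhang
\cite{HLZ}.

The \emph{monodromy group} of $K/K_i$ is the Galois group of its normal
closure, acting on the $K_i$-embeddings of $K$. A transitive permutation group
is \emph{semiprimitive} if each of its normal subgroups is transitive or acts
freely. We call it \emph{admissible} if it is semiprimitive and a point
stabiliser has no nontrivial nilpotent normal subgroup. Regular groups are
admissible, and so are $A_d$ and $S_d$ for $d\ge6$.

\begin{maintheorem}\label{theoremB}
Problem~\ref{problemfields} is decidable, in arbitrary transcendence degree,
in each of the following cases:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item every extension $K/K_i$ is Galois;
\item $r=2$ and both monodromy groups are admissible;
\item $r=2$ and both extensions have degree at most three.
\end{enumerate}
\end{maintheorem}

For general input, let $\Omega$ be an algebraic closure of $K$ and put
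\[
\GG:=\bigl\langle\Gal(\Omega/K_1),\ldots,\Gal(\Omega/K_r)\bigr\rangle
\subset\Aut(\Omega/\Qbar).
\]

\begin{maintheorem}\label{theoremC}
There is a procedure which accepts every instance of
Problem~\ref{problemfields} and answers correctly whenever it halts. It halts
unless all three of the following conditions hold:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $[K:L]=\infty$;
\item every cyclic subgroup of $\GG$ has only finite orbits on $\Omega$;
\item $\GG$ preserves no finitely generated extension of $\Qbar$ in $\Omega$
having the same transcendence degree as $K$.
\end{enumerate}
\end{maintheorem}

We know of no instance satisfying all three conditions, but we have not
excluded one. Thus Problem~\ref{problemgroups} is solved completely here,
while Problem~\ref{problemfields} is solved only in part.

We now outline the proofs. At a fixed point modulo $p$ where it is \'etale, a
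correspondence induces an automorphism of a $p$-adic formal neighbourhood. If
the equivalence relation is finite, this automorphism has finite order. If it
is also trivial to first order, it is then trivial. A nontrivial
correspondence which is trivial to first order at such a point therefore
certifies that the relation is infinite. We call these data a \emph{witness}.

The main task is to show that witnesses exist. For a single automorphism of
$\Omega$ with an infinite orbit, we enlarge $K$ until all iterates of the
associated correspondence are irreducible. This is a field-theoretic form of
the first step in Willis's tidying procedure \cite{Willis}. We then take a
periodic point modulo $p$ supplied by Hrushovski's theorem, as Amerik
\cite{Amerik} does for rational maps.

For a group of birational maps we use the observation, which underlies
Cornulier's proof of soficity \cite{Cornulier}, that a word of length at most
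a small multiple of $q$ is defined at most points over $\F_q$. There are only
polynomially many first-order jets over $\F_q$. Hence either two elements have
the same jet somewhere, which gives a witness, or the group has polynomial
growth. In the second case Gromov's theorem reduces the question to a single
map. Finally, Theorem~\ref{theoremB} follows from Theorem~\ref{theoremA} and a
bound on the degree of the Galois closure of $K/L$ over $K$.

\section{Notation and preliminaries}

\subsection{Function fields}

Let $n\ge1$, and let $\Omega$ be an algebraic closure of
$\Qbar(t_1,\ldots,t_n)$. A \emph{function field} is a subfield of $\Omega$
which is finitely generated over $\Qbar$ and has transcendence degree $n$. All
embeddings and automorphisms of these fields are $\Qbar$-linear. For an
embedding $\sigma:K\to\Omega$ we write
\[
K^\sigma:=\{f\in K\mid\sigma(f)=f\},
\]
and we call $\sigma$ \emph{trivial} if it is the inclusion.

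A function field is specified by generators. By elimination and
factorisation, one can test membership, compute degrees and composita, and
list the embeddings of a finite extension of function fields into $\Omega$;
see \cite[Chapter~19]{FJ}. We use these operations without further comment.

\begin{lemma}\label{orbit}
In the setting of Problem~\ref{problemfields}, put
$\Sigma:=\{g|_K\mid g\in\GG\}$. Then $\Sigma$ can be enumerated, and it is
finite if and only if $[K:L]<\infty$. In that case the enumeration terminates
and $L$ can be computed.
\end{lemma}

\begin{proof}
Let $x_1,\ldots,x_s$ generate $K$. The set $\Sigma$ is identified with the
$\GG$-orbit of this tuple. The orbit of any tuple under $\Gal(\Omega/K_i)$ is
finite and computable. Saturating repeatedly under these groups enumerates
$\Sigma$, and the process stops exactly when $\Sigma$ is finite.

The fixed field of $\GG$ is $L$, so $\Sigma$ is finite if $[K:L]<\infty$.
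Conversely, suppose that $\Sigma$ is finite. Let $L_0$ be generated over
$\Qbar$ by the coefficients of
\[
\prod_{\sigma\in\Sigma}\Bigl(T-\sum_{i=1}^s u_i\sigma(x_i)\Bigr)
\in\Omega[T,u_1,\ldots,u_s].
\]
These coefficients are fixed by $\GG$, so $L_0\subset L$. Each $x_i$ is
algebraic over $L_0$, so $[K:L_0]<\infty$. By unique factorisation, every
$L_0$-embedding of $K$ belongs to $\Sigma$ and hence fixes $L$. Therefore
$L=L_0$.
\end{proof}

\subsection{Results from the literature}

Besides the Lang--Weil estimates \cite{LW}, we use three theorems.

\begin{theorem}[{\cite{Hrushovski}, \cite[Theorem~0.1]{Varshavsky}}]
\label{twisted}
Let $a,b:V\to U$ be dominant morphisms of geometrically irreducible varieties
over $\F_{q_0}$, and let $\Phi$ denote the $q_0$-power Frobenius. For every
sufficiently large $m$, there is $v\in V(\overline{\F}_{q_0})$ with
$b(v)=\Phi^m(a(v))$.
\end{theorem}

\begin{theorem}[\cite{Gromov}]\label{gromov}
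A finitely generated group of polynomial growth has a nilpotent subgroup of
finite index.
\end{theorem}

A finitely generated nilpotent torsion group is finite. Hence an infinite
finitely generated group of polynomial growth has an element of infinite
order.

\begin{theorem}[\cite{Tutte,DM,Goldschmidt}]\label{cubic}
Let $G_1,G_2$ be finite groups with a common subgroup $H$, no nontrivial
subgroup of which is normal in both. If the indices of $H$ are $(3,2)$, then
$|H|\le16$. If they are $(3,3)$, then $|H|\le128$.
\end{theorem}

\section{Witnesses modulo \texorpdfstring{$p$}{p}}

\subsection{Formal automorphisms of finite order}

The following form of Minkowski's lemma is standard; compare \cite{BL,CX}.

\begin{lemma}\label{torsionfree}
Let $q$ be a power of an odd prime $p$, let $W=W(\F_q)$ be the ring of Witt
vectors, and let $\m=(p,t_1,\ldots,t_n)\subset W[[t_1,\ldots,t_n]]$. A
$W$-automorphism $\varphi$ of $W[[t_1,\ldots,t_n]]$ which has finite order and
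acts trivially on $\m/\m^2$ is the identity.
\end{lemma}

\begin{proof}
Otherwise, after passing to a power, we may assume that $\varphi$ has prime
order $\ell$. Let $W\langle t\rangle$ be the ring of power series whose
coefficients tend to zero. Since $\varphi(t_i)-t_i\in\m^2$, we have
\[
\psi_i(t):=p^{-1}\varphi(t_i)(pt)\in t_i+pW\langle t\rangle.
\]
The substitution $\psi=(\psi_1,\ldots,\psi_n)$ also has order $\ell$. Let
$e\ge1$ be maximal with $\psi\equiv t\pmod{p^e}$. The $W$-linear operator
$\Delta(f):=f\circ\psi-f$ maps $W\langle t\rangle$ into
$p^eW\langle t\rangle$. Expanding $(1+\Delta)^\ell=1$ gives
\[
\ell\,\Delta(t)=-\sum_{j=2}^{\ell}\binom{\ell}{j}\Delta^j(t).
\]
If $\ell\neq p$, the left side has valuation $e$ and the right side has
valuation at least $2e$. If $\ell=p$, the left side has valuation $e+1$ and
the right side has valuation at least $\min(2e+1,pe)\ge e+2$. Both cases are
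impossible.
\end{proof}

\subsection{Definition and soundness}

\begin{definition}\label{witness}
Let $K$ be a function field and let $\sigma:K\to\Omega$ be an embedding. A
\emph{model} of $\sigma$ consists of:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item a number field $k\subset\Qbar$ and a ring $A=\OO_k[1/N]$;
\item smooth affine $A$-schemes $U,V$ with geometrically integral generic
fibres, and \'etale $A$-morphisms $a,b:V\to U$;
\item an identification $\Qbar(U)=K$ and an embedding $\Qbar(V)\to\Omega$,
under which $a^*$ is the inclusion and $b^*=\sigma$.
\end{enumerate}
Let $\mathfrak p$ be an unramified prime of $A$ of odd residue characteristic,
let $\F_q$ be a finite extension of $A/\mathfrak p$, and let
$A\to W=W(\F_q)$ be the resulting homomorphism. A \emph{witness} for $\sigma$
is a model together with such $\mathfrak p,\F_q$ and a point $v\in V(\F_q)$
for which $x:=a(v)=b(v)$ and the two maps
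\[
a^*,b^*:\m_x/\m_x^2\longrightarrow\m_v/\m_v^2
\]
coincide. Here $\m_x,\m_v$ are the maximal ideals of the local rings of $U_W$
and $V_W$, so both spaces have dimension $n+1$ over $\F_q$.
\end{definition}

\begin{example}
Let $K=\Qbar(t)$ and $\sigma(t)=t+9$. Take $U=V=\mathbb A^1_{\mathbb Z}$,
$a(t)=t$ and $b(t)=t+9$. The origin over $\F_3$ gives a witness, because
$9\in(3,t)^2$. A witness need not come from a fixed point in characteristic
zero.
\end{example}

\begin{remark}\label{enumerable}
A witness is a finite collection of algebraic data. Smoothness and
\'etaleness are certified by Jacobian identities, geometric integrality is
decidable, and the last condition is a computation over $W/p^2W$. Given an
enumerable set of embeddings, we can therefore search for a nontrivial member
having a witness. The search halts if there is one.
\end{remark}

\begin{proposition}\label{sound}
If a nontrivial embedding $\sigma:K\to\Omega$ has a witness, then
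$[K:K^\sigma]=\infty$.
\end{proposition}

\begin{proof}
Put $R:=\widehat\OO_{U_W,x}\simeq W[[t_1,\ldots,t_n]]$ and
$R':=\widehat\OO_{V_W,v}$. Since $a$ and $b$ are \'etale, they induce
$W$-isomorphisms $R\to R'$. The automorphism $\varphi:=(a^*)^{-1}b^*$ of $R$
acts trivially on $\m_x/\m_x^2$. The rings $\OO(U)$ and $\OO(V)$ are domains,
and their maps to $R$ and $R'$ are flat, hence injective. Thus
$k(U)\subset\operatorname{Frac}(R)$.

Suppose that $[K:K^\sigma]<\infty$. The field $K^\sigma$ is the equaliser of
$a^*$ and $b^*$, which are defined over $k$. Hence
$K^\sigma=K_0\otimes_k\Qbar$, where $K_0:=k(U)\cap K^\sigma$, and
$[k(U):K_0]<\infty$.

The extension of $\varphi$ to $\operatorname{Frac}(R)$ fixes $K_0$. Every
element of $\OO(U)$ is algebraic over $K_0$, so its $\varphi$-orbit is finite.
Since $\OO(U)$ is finitely generated over $A$, a positive power of $\varphi$
fixes it pointwise. By $W$-linearity and continuity, that power is the
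identity of $R$. Lemma~\ref{torsionfree} now gives
$\varphi=\operatorname{id}$. Therefore $a^*=b^*$ on $\OO(U)$ and $\sigma$ is
trivial, a contradiction.
\end{proof}

\section{Existence of witnesses}

\subsection{A single automorphism}

In the next statement, $g$ is not assumed to preserve $K$.

\begin{proposition}\label{single}
Let $K$ be a function field and let $g\in\Aut(\Omega/\Qbar)$. Then $g^j|_K$
has a witness for some $j\ge1$.
\end{proposition}

\begin{proof}
\noindent\textbf{Step 1: Enlarge the field.}

Put $E_m:=K\cdot gK\cdots g^mK$. We have $E_{m+2}=E_{m+1}\cdot gE_{m+1}$ and
$gE_m\subset E_{m+1}$. Hence
\[
[E_{m+2}:E_{m+1}]\le[gE_{m+1}:gE_m]=[E_{m+1}:E_m].
\]
These degrees are therefore equal to a constant $d$ for all $m\ge m_0$.

Choose smooth affine models $U,U',V$ of $K,E_{m_0},E_{m_0+1}$ over a ring
$A=\OO_k[1/N]$. After shrinking them and enlarging $k$ and $N$, we may assume
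that all their fibres over $A$ are geometrically integral, and that there are
\'etale morphisms
\[
\pi:U'\longrightarrow U,\qquad a,b:V\longrightarrow U'.
\]
Here $\pi$ and $a$ are induced by the inclusions, and $b$ by $g$.

\smallskip
\noindent\textbf{Step 2: The iterated correspondences are irreducible.}

For $j\ge1$, consider the smooth affine $A$-scheme
\[
V_j:=\{(v_0,\ldots,v_{j-1})\in V^j\mid b(v_i)=a(v_{i+1})
\text{ for }0\le i<j-1\}.
\]
The maps $a_j:=a(v_0)$ and $b_j:=b(v_{j-1})$ from $V_j$ to $U'$ are \'etale.
Thus every component of $(V_j)_{\Qbar}$ dominates $U'_{\Qbar}$ under both
maps. The projection $V_{j+1}\to V_j$ is the base change of $a$ along $b_j$,
so $a_j$ has generic degree $d^j$.

Embedding the function field of the $i$-th factor into $\Omega$ by $g^i$
defines a point of $(V_j)_{\Qbar}$ over the generic point of $U'_{\Qbar}$. Its
residue field is $E_{m_0+j}$, which already has degree $d^j$ over $E_{m_0}$.
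Hence $(V_j)_{\Qbar}$ is irreducible, with function field $E_{m_0+j}$.
Consequently
\[
\pi a_j,\ \pi b_j:V_j\longrightarrow U
\]
is a model of $g^j|_K$.

\smallskip
\noindent\textbf{Step 3: Take a closed path modulo $p$.}

Choose an unramified prime of $A$ of odd residue characteristic, with residue
field $\F_{q_0}$. Theorem~\ref{twisted} gives $m\ge1$ and
$v\in V(\overline\F_{q_0})$ with $b(v)=\Phi^m(a(v))$. The points
$v_i:=\Phi^{mi}(v)$ satisfy $b(v_i)=a(v_{i+1})$. Choose $j\ge1$ such that $v$
is rational over $\F_q$, where $q=q_0^{mj}$. Then $v_j=v_0$, so
$w:=(v_0,\ldots,v_{j-1})\in V_j(\F_q)$ satisfies $a_j(w)=b_j(w)=:x'$.

The map $\tau:=(a_j^*)^{-1}b_j^*$, computed at $w$, is an automorphism of the
finite vector space $\m_{x'}/\m_{x'}^2$. Let $M$ be its order. At the point of
$V_{jM}(\F_q)$ obtained by repeating $w$ exactly $M$ times, the corresponding
automorphism is $\tau^M=\operatorname{id}$. Composing with $\pi$ gives a
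witness for $g^{jM}|_K$.
\end{proof}

\subsection{Finitely generated groups}

\begin{proposition}\label{growth}
Let $K$ be a function field and let $G\subset\Aut(K/\Qbar)$ be finitely
generated. If no nontrivial element of $G$ has a witness, then $G$ has
polynomial growth, of degree at most $n+(n+1)^2$.
\end{proposition}

\begin{proof}
Let $S$ be a finite symmetric generating set, and let $B_\ell\subset G$ be the
ball of radius $\ell$ in the word metric.

\smallskip
\noindent\textbf{Step 1: Reduce the generators modulo $p$.}

Choose a smooth affine model $U$ of $K$ over a ring $A=\OO_k[1/N]$, with
geometrically integral fibres. After enlarging $k$ and $N$, each $s\in S$ is
induced by an open immersion $f_s:U_s\to U$, where $U_s\subset U$ is open and
meets every fibre.

Fix an unramified prime of $A$ of odd residue characteristic, with residue
field $\F_{q_0}$. By the Lang--Weil estimates there is $c\ge1$ such that, for
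every sufficiently large power $q$ of $q_0$ and every $s\in S$,
\[
\tfrac12q^n\le|U(\F_q)|\le2q^n,\qquad
|(U\setminus U_s)(\F_q)|\le cq^{n-1}.
\]
Put $\ell:=\lfloor q/(4c)\rfloor$.

\smallskip
\noindent\textbf{Step 2: Many elements are defined at one point.}

For each $g\in B_\ell$, choose an expression $g=s_1\cdots s_l$ with
$l\le\ell$, and put $f_g:=f_{s_l}\circ\cdots\circ f_{s_1}$. This map is an open
immersion on the open set $U_g$ where all the successive compositions are
defined, and $f_g^*=g$.

Each partial composition is injective, so at most $cq^{n-1}$ points of
$U(\F_q)$ are lost at each step. Hence
\[
|U_g(\F_q)|\ge\tfrac12q^n-\ell cq^{n-1}\ge\tfrac14q^n.
\]
By averaging over $U(\F_q)$, some point $x$ lies in $U_g(\F_q)$ for at least
$|B_\ell|/8$ elements $g\in B_\ell$.

\smallskip
\noindent\textbf{Step 3: These elements have distinct first-order jets.}

To each such $g$, attach the point $y:=f_g(x)$ and the linear map
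\[
f_g^*:\m_y/\m_y^2\longrightarrow\m_x/\m_x^2,
\]
computed on $U_{W(\F_q)}$. There are at most $2q^{n+(n+1)^2}$ possible pairs.

Suppose that distinct elements $g,h$ give the same pair. Let
$V\subset U_g\cap U_h$ be an affine open set containing the image of $x$.
Embed $\Qbar(V)=K$ into $\Omega$ by $g^{-1}$, and put $a:=f_g$ and $b:=f_h$.
This is a model of $g^{-1}h$, and $x$ gives a witness for it, contrary to the
hypothesis. Therefore
\[
|B_{\lfloor q/(4c)\rfloor}|\le16\,q^{n+(n+1)^2}
\]
for all large powers $q$ of $q_0$. Consecutive values of $q$ have the fixed
ratio $q_0$, and $|B_\ell|$ is nondecreasing in $\ell$. It follows that
$|B_\ell|=O(\ell^{n+(n+1)^2})$.
\end{proof}

\begin{corollary}\label{criterion}
A finitely generated subgroup $G\subset\Aut(K/\Qbar)$ is infinite if and only
if some nontrivial element of $G$ has a witness.
\end{corollary}

\begin{proof}
If $G$ is finite, then $[K:K^g]<\infty$ for every $g\in G$. By
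Proposition~\ref{sound}, no nontrivial element has a witness.

Suppose that $G$ is infinite and that no nontrivial element has a witness. By
Proposition~\ref{growth} and Theorem~\ref{gromov}, there is $g\in G$ of
infinite order. Extend it to $\Omega$. Proposition~\ref{single} gives a witness
for a positive power of $g$, which is a nontrivial element of $G$. This is a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theoremA}]
We may assume that $\dim X\ge1$. Identify the given maps with automorphisms of
$K=\Qbar(X)$, generating a group $G$. Run two searches in parallel. The first
computes the balls $B_\ell$ and answers ``finite'' if $B_{\ell+1}=B_\ell$. The
second looks for a nontrivial element with a witness, as in
Remark~\ref{enumerable}, and answers ``infinite'' if it finds one. By
Corollary~\ref{criterion}, exactly one search halts, and its answer is correct.
\end{proof}

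\section{Applications of the witness criterion}

\subsection{Walks and recurrences}

\begin{proof}[Proof of Corollary~\ref{walks}]
Part (1) is a special case of Theorem~\ref{theoremA}. For (2), global
periodicity means that the rational map
\[
(x_1,\ldots,x_n)\longmapsto(x_2,\ldots,x_n,R(x_1,\ldots,x_n))
\]
has finite order. This requires it to be birational, which happens exactly
when $R$ has degree one as a rational function of $x_1$. If it is birational,
apply Theorem~\ref{theoremA}.
\end{proof}

\subsection{Intersections of subfields}

The next lemma is a variant of the Thompson--Wielandt theorem, and its proof
uses the classical subnormality argument; compare \cite{Thompson,vanBon,Spiga}.
We include the proof in order to have the exact statement that we need.

\begin{lemma}\label{amalgam}
Let $G$ be a finite group generated by subgroups $G_1,G_2$. Let
$H\subset G_1\cap G_2$ be a subgroup containing no nontrivial normal subgroup
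of $G$, and put $d_i:=[G_i:H]$. If the permutation group induced by $G_i$ on
$G_i/H$ is admissible for $i=1,2$, then $|H|\le(d_1d_2)!$.
\end{lemma}

\begin{proof}
Consider the connected bipartite multigraph with vertex set
$G/G_1\sqcup G/G_2$ and edge set $G/H$, in which $gH$ joins $gG_1$ to $gG_2$.
The group $G$ acts faithfully on the edges. For a vertex $u$, let $G_u$ be its
stabiliser, and let $Q_u\triangleleft G_u$ be the subgroup fixing every edge at
$u$. Let $u_1,u_2$ be the ends of the edge $H$, and write $Q_i:=Q_{u_i}$.

Let $\Fit$ denote the Fitting subgroup. The point stabiliser $H/Q_i$ has
trivial Fitting subgroup, so $\Fit(H)\subset Q_i$. Since $Q_i\triangleleft H$,
this gives $\Fit(H)=\Fit(Q_i)$, which is normal in $G_i$. As this holds for
both $i$, we have $\Fit(H)=1$.

The minimal nontrivial subnormal subgroups of $H$ are therefore non-abelian
simple groups, called its \emph{components}. Distinct components commute. The
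components of a normal subgroup of $H$ are the components of $H$ contained in
it, and there is at least one if the subgroup is nontrivial. Let $\mathcal C_u$
be the set of components of $Q_u$. It is permuted by $G_u$.

If $\mathcal C_{u_1}=\mathcal C_{u_2}$, this set generates a subgroup of $H$
which is normal in $G$, so it is empty. Then $Q_1=1$ and $|H|\le d_1!$.

Otherwise we may assume that there is
$S\in\mathcal C_{u_2}\setminus\mathcal C_{u_1}$. Then $S$ centralises every
member of $\mathcal C_{u_1}$, and so does its normal closure $M$ in $G_1$. The
group $S$ fixes the edge $H$ but is not contained in $Q_1$. Hence the image of
$M$ in $G_1/Q_1$ does not act freely on the edges at $u_1$, and by
semiprimitivity it is transitive. After conjugating by elements of $G$, we
obtain the following property.
\begin{itemize}
\item[$(*)$] If $u\in G/G_1$ and $T\in\mathcal C_u$, then the centraliser of
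$T$ in $G_u$ is transitive on the edges at $u$.
\end{itemize}

For $v\in G/G_2$, let $P_v$ be the intersection of the groups $Q_u$ over all
neighbours $u$ of $v$. Then $P_v\triangleleft G_v$, and hence
$P_v\triangleleft Q_u$ for each such $u$. Suppose that $P_v$ has a component
$T$. Then $T\in\mathcal C_u$ for every neighbour $u$ of $v$. By $(*)$, any
other neighbour $v'$ of $u$ is the image of $v$ under an element centralising
$T$. Thus $T$ is also a component of $P_{v'}$. By connectedness, $T$ fixes
every edge, contradicting faithfulness.

Therefore $P_{u_2}=1$. So $H$ acts faithfully on the edges incident with a
neighbour of $u_2$, and there are at most $d_1d_2$ of these.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theoremB}]
In case (1), the groups $\Gal(K/K_i)$ generate a finitely generated subgroup
of $\Aut(K/\Qbar)$ with fixed field $L$. By Artin's theorem, this group is
finite if and only if $[K:L]<\infty$. Apply Theorem~\ref{theoremA}, and then
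Lemma~\ref{orbit} to compute $L$.

In the other cases put $d_i:=[K:K_i]$. We may assume that $d_i\ge2$, since
otherwise $L$ is one of the $K_i$. We may also assume that
$(d_1,d_2)\neq(2,2)$, by case (1). Set $c:=(d_1d_2)!$ in case (2), and
$c:=128$ in case (3).

Suppose for the moment that $[K:L]<\infty$, and let $\widetilde K\subset\Omega$
be the Galois closure of $K/L$. Put
\[
G:=\Gal(\widetilde K/L),\qquad
G_i:=\Gal(\widetilde K/K_i),\qquad
H:=\Gal(\widetilde K/K).
\]
The groups $G_1,G_2$ generate $G$, because their common fixed field is $L$.
The subgroup $H$ contains no nontrivial normal subgroup of $G$. The group
induced by $G_i$ on $G_i/H$ is the monodromy group of $K/K_i$. Hence
Lemma~\ref{amalgam} or Theorem~\ref{cubic} gives
\begin{equation}\label{closurebound}
[\widetilde K:K]=|H|\le c.
\end{equation}

Now drop the assumption on $L$. Put $K^{(0)}:=K$, and let $K^{(j+1)}$ be the
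compositum of all conjugates of $K^{(j)}$ over $K_1$ and over $K_2$. Compute
this increasing sequence until $[K^{(j)}:K]>c$ or $K^{(j+1)}=K^{(j)}$. One of
these must occur, since each strict inclusion at least doubles the degree.

If $[K:L]$ is finite, every $K^{(j)}$ lies in $\widetilde K$. By
\eqref{closurebound}, the first outcome therefore proves that $[K:L]=\infty$.
In the second outcome, $K^{(j)}$ is Galois over both $K_1$ and $K_2$. Apply
case (1) with $K^{(j)}$ in place of $K$.
\end{proof}

\subsection{Arbitrary correspondences}

\begin{proof}[Proof of Theorem~\ref{theoremC}]
Run the following searches in parallel.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Enumerate $\Sigma$ as in Lemma~\ref{orbit}. If it is finite, return $L$.
\item Search for a nontrivial $\sigma\in\Sigma$ with a witness. If one is
found, answer that $[K:L]=\infty$.
\item Search for a function field $E\subset\Omega$ preserved by every
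$\Gal(\Omega/K_i)$. If one is found, apply Theorem~\ref{theoremA} to the group
$\GG|_E$. Answer that $[K:L]=\infty$ if this group is infinite.
\end{enumerate}
The test in (c) is effective, because each generator of $E$ has finitely many
conjugates over $K_i$. For the same reason, each $\Gal(\Omega/K_i)$ induces a
computable finite group on $E$. These groups generate $\GG|_E$.

Search (a) is correct by Lemma~\ref{orbit}. Search (b) is correct by
Proposition~\ref{sound}, since $L\subset K^\sigma$. For (c), note that
$\GG|_E$ is finite if and only if $[K:L]<\infty$. Indeed, if $[K:L]<\infty$,
then all $\GG$-orbits in $\Omega$ are finite, so $\GG|_E$ is finite. If
$\GG|_E$ is finite, its fixed field is a subfield of $L$ of transcendence
degree $n$, so $[K:L]<\infty$.

It remains to prove termination. If condition (1) fails, then (a) halts. So
assume that (1) holds. If (3) fails, then (c) halts by the preceding
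equivalence. If (2) fails, choose $g\in\GG$ having an infinite orbit on
$\Omega$. No positive power of $g$ is trivial on $K$, since $\Gal(\Omega/K)$
has finite orbits. Proposition~\ref{single} then gives a nontrivial element of
$\Sigma$ with a witness, and (b) halts.
\end{proof}

\end{document}
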